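# A short random-walk proof of the simplicity criterion for twin tree lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Rémy proved that certain twin tree lattices are virtually simple. Their proof rests on a normal subgroup theorem, obtained by showing that every proper quotient is amenable and has property (T). We replace both halves of that theorem by one elementary estimate for a random walk on a tree. This gives a complete proof of their criterion from the basic description of the action on the twin tree.

## 1. Introduction

As in [CR12], a root system of rank 2 has infinite dihedral Weyl group. We prove the main theorem of that paper.

**Theorem A** (Caprace–Rémy [CR12, Theorem 1]). *Let $\Lambda$ be a group with a root group datum $(U_\alpha)_{\alpha\in\Phi}$ of rank 2 with finite root groups. Suppose that $\Lambda$ is center-free and generated by the root groups. Assume also that:*

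*(i) $[U_\phi,U_\psi]\neq1$ for some prenilpotent pair $\{\phi,\psi\}$, possibly with $\phi=\psi$;*

*(ii) there is $C>0$ such that, for every prenilpotent pair of distinct roots whose walls are at distance at least $C$, the two root groups commute.*

*Then the finitely generated group $\Lambda$ has a simple subgroup of finite index.*

### The known proof

The proof in [CR12] follows the strategy of Burger and Mozes [BM]. A short commutator argument shows that $\Lambda$ is not residually finite. The difficulty lies in a quoted result [CR09, Theorem 18], which says that every non-trivial normal subgroup $N$ of $\Lambda$ has finite index. That result combines three works:

- Bader and Shalom [BS] prove that $\Lambda/N$ is amenable, using a factor theorem for Poisson boundaries.
- Shalom [Sh] proves that $\Lambda/N$ has property (T), using reduced cohomology and induced unitary representations. For non-uniform lattices this needs an integrability hypothesis.
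- Rémy [Ré] verifies that hypothesis.

Wilson's structure theorem for just-infinite groups [Wi] is then used to obtain the simple subgroup.

I know of no simpler proof in the literature. Later work on normal subgroups and stabilizers, such as [CS], [BGL] and [MY], keeps Margulis's division of the problem into an amenability part and a property (T) or spectral gap part.

### What is new

The new ingredient is a direct proof of the finiteness statement in Proposition 1 below. We run a random walk in one of the two trees and record its position, in the product, modulo $N$. A telescoping sum shows that its distribution converges in $\ell^1$. The limit is an invariant probability measure on a countable set on which the quotient group acts with finite stabilizers. So the quotient group is finite.

The argument applies equally well to subgroups of finite index, and gives the following form of the normal subgroup theorem.

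**Theorem B.** *Let $\Lambda$ be as in Theorem A, without assuming (i) or (ii). Let $G\le\Lambda$ have finite index. Then every non-trivial normal subgroup of $G$ has finite index.*

Theorem A follows in a few lines. We use no boundary theory, amenability, property (T), unitary representations, cohomology, integrability estimates or structure theory of just-infinite groups. The only quoted inputs to Theorems A and B are the textbook facts (F1)–(F4) of Section 3.

Several ideas are borrowed. Using $N$ to exchange motion in one factor for motion in the other goes back to Margulis [Ma]; see also [MY]. Splitting a fixed measure off a transition probability is Doeblin's device. Lemma 3 is a version of Tits's transitivity lemma. The commutator argument in Section 4 is that of [CR12], where it is credited to Meskin.

## 2. The finiteness argument

The two *types* of vertices of a tree are the two classes of its bipartition. Subscripts denote stabilizers.

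**Proposition 1.** *Let a group $G$ act by type-preserving automorphisms on two locally finite trees, with edge sets $X$ and $Y$. Suppose that $G_{x,y}$ is finite for all $(x,y)\in X\times Y$, and that*

$$\sum_{y\in G_x\backslash Y}\frac1{|G_{x,y}|}<\infty\qquad\text{for every }x\in X. \tag{V}$$

*If a normal subgroup $N$ of $G$ is transitive on $X$ and on $Y$, then $N$ has finite index in $G$.*

*Proof.* Consider the random walk on $Y$ that moves from $y$ to a uniformly chosen edge meeting $y$, possibly $y$ itself. Let $p_n(y,z)$ be its $n$-step transition probabilities. They are $G$-invariant. They are symmetric, because all edges meet the same number of edges. For given $y,z$, we have $p_n(y,z)>0$ for all large $n$. Write
$$P^nf(y)=\sum_z p_n(y,z)f(z).$$

Since $N$ is normal, $G$ acts on the countable set $\Omega=N\backslash(X\times Y)$, and $N$ acts trivially there. Define probability measures on $\Omega$ by
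$$\mu_n(x,y)=\sum_{z\in Y}p_n(y,z)\,\delta_{N(x,z)}.$$
Directly from the definition,

$$\mu_{n+L}(x,y)=\sum_z p_L(y,z)\,\mu_n(x,z), \tag{1}$$

$$\mu_n(gx,gy)=g\,\mu_n(x,y)\qquad(g\in G). \tag{2}$$

In particular,

$$\mu_n(x,ry)=\mu_n(r^{-1}x,y)\qquad(r\in N). \tag{3}$$

Fix a vertex $v$ of the first tree, and let $S\subset X$ be the set of edges at $v$. With $\|\cdot\|$ the $\ell^1$-norm, put
$$a_n(y)=\max_{x,x'\in S}\|\mu_n(x,y)-\mu_n(x',y)\|\le 2 .$$
By (2), the function $a_n$ is $G_v$-invariant. By (1),

$$a_{n+L}\le P^La_n. \tag{4}$$

Fix $y_0\in Y$. In Steps 1 and 2 we show that $\sum_n a_n(y_0)<\infty$.

**Step 1: a definite gain in (4) at $y_0$.** As $N$ is transitive on $X$ and preserves types, $N_v$ is transitive on $S$. Choose a finite set $R\subset N_v$ containing exactly one lift of each permutation of $S$ induced by $N_v$. By (3), for every $x\in S$,

$$\frac1{|R|}\sum_{r\in R}\mu_n(x,ry_0)=\frac1{|S|}\sum_{s\in S}\mu_n(s,y_0). \tag{5}$$

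The right side does not depend on $x$.

Choose $L\ge1$ such that $\varepsilon:=\min_{r\in R}p_L(y_0,ry_0)$ is positive. Then
$$p_L(y_0,\cdot)=\frac{\varepsilon}{|R|}\sum_{r\in R}\delta_{ry_0}+\rho,\qquad\text{with }\rho\ge0 .$$
Insert this into (1) for two edges $x,x'\in S$ and subtract. By (5), the sums over $R$ cancel, leaving
$$\mu_{n+L}(x,y_0)-\mu_{n+L}(x',y_0)=\sum_z\rho(z)\bigl(\mu_n(x,z)-\mu_n(x',z)\bigr).$$
Since $a_n(ry_0)=a_n(y_0)$ for $r\in R$, we obtain, for all $n$,

$$a_{n+L}(y_0)\le\sum_z\rho(z)a_n(z)=P^La_n(y_0)-\varepsilon\,a_n(y_0). \tag{6}$$

**Step 2: telescoping.** Let $\Gamma\le G_v$ be the stabilizer of one edge in $S$. Let $D$ be a set of representatives for $\Gamma\backslash Y$ that contains $y_0$. For a bounded $\Gamma$-invariant function $f\ge0$ on $Y$, put
$$I(f)=\sum_{y\in D}\frac{f(y)}{|\Gamma_y|}.$$
This is finite by (V). Since $p_L(y,\gamma z)=p_L(z,\gamma^{-1}y)$, we have
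$$I(P^Lf)=\sum_{y,z\in D}\ \sum_{\gamma\in\Gamma}\frac{p_L(y,\gamma z)f(z)}{|\Gamma_y|\,|\Gamma_z|}
=\sum_{z\in D}\frac{f(z)}{|\Gamma_z|}\sum_{w\in Y}p_L(z,w)=I(f).$$
Use (6) at $y_0$ and (4) at the other points of $D$. This gives
$$\frac{\varepsilon}{|\Gamma_{y_0}|}\,a_n(y_0)\le I(a_n)-I(a_{n+L}).$$
The partial sums over $n$ of the right side are at most $I(a_0)+\dots+I(a_{L-1})$. Hence $\sum_n a_n(y_0)<\infty$.

**Step 3: convergence.** We claim that

$$\sum_n\|\mu_n(x,y)-\mu_n(x',y')\|<\infty\qquad\text{for all }x,x'\in X,\ y,y'\in Y. \tag{7}$$

Since $v$ and $y_0$ were arbitrary, this holds when $y=y'$ and $x,x'$ share a vertex. The first tree is connected, so the triangle inequality gives it whenever $y=y'$. The general case follows from (3), because $N$ is transitive on $Y$.

By (1), $\mu_{n+1}(x,y)$ is the average of the $\mu_n(x,z)$ over the finitely many edges $z$ meeting $y$. So (7) gives
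$$\sum_n\|\mu_{n+1}(x,y)-\mu_n(x,y)\|<\infty .$$
Thus $\mu_n(x,y)$ converges in $\ell^1(\Omega)$ to a probability measure $\mu$. By (7), the limit does not depend on $(x,y)$. By (2), it is therefore $G$-invariant.

Take a point $N(x,y)\in\Omega$ of positive $\mu$-mass. Its $G$-orbit is finite, so its stabilizer $NG_{x,y}$ has finite index in $G$. As $G_{x,y}$ is finite, $N$ has finite index. ∎

## 3. Checking the hypotheses

Let $\Lambda$ be as in Theorem B. The following facts are part of the construction of the twin tree of a root group datum; see [Ti] or [AB, Chapter 8].

**(F1)** The group $\Lambda$ acts on two trees $T_+$ and $T_-$. Each action is type-preserving and edge-transitive. The tree $T_\pm$ contains a line $\Sigma_\pm=(v_i^\pm)_{i\in\mathbf Z}$, the standard apartment. Every finite geodesic of $T_\pm$ can be moved into $\Sigma_\pm$ by an element of $\Lambda$.

**(F2)** The roots can be labelled $\pm\alpha_i$ $(i\in\mathbf Z)$, where $\pm\alpha_i$ has wall $\{v_i^+,v_i^-\}$, so that the prenilpotent pairs are the $\{\alpha_i,\alpha_j\}$ and the $\{-\alpha_i,-\alpha_j\}$. The root groups $U_i=U_{\alpha_i}$ and $V_i=U_{-\alpha_i}$ are non-trivial and fix the following half-lines pointwise:

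| | in $T_+$ | in $T_-$ |
|---|---|---|
| $U_i$ | $(v_j^+)_{j\le i}$ | $(v_j^-)_{j\ge i}$ |
| $V_i$ | $(v_j^+)_{j\ge i}$ | $(v_j^-)_{j\le i}$ |

In each case the group acts simply transitively on the neighbors of $v_i^\pm$ outside the half-line. In particular, all vertex degrees are finite and at least 3.

**(F3)** There is $r_i\in\langle U_i,V_i\rangle$ that conjugates $U_j$ to $V_{2i-j}$ and $V_j$ to $U_{2i-j}$, for all $j$. Hence $t=r_1r_0$ conjugates $U_j$ to $U_{j+2}$ and $V_j$ to $V_{j+2}$. It follows that $\Lambda=\langle U_0,V_0,U_1,V_1\rangle$.

**(F4)** The common stabilizer $H$ of the two edges $c_\pm=\{v_0^\pm,v_1^\pm\}$ normalizes every root group.

Let $X$ and $Y$ be the edge sets of $T_+$ and $T_-$. The first lemma is the familiar fact that $\Lambda$ is a non-uniform lattice.

**Lemma 2.** *The stabilizers $\Lambda_{x,y}$ are finite, and for fixed $x$ their orders are unbounded. Every finite-index subgroup $G$ of $\Lambda$ satisfies (V).*

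*Proof.* The group $H$ acts by conjugation on the finite generating set $U_0\cup V_0\cup U_1\cup V_1$. This action is faithful since $\Lambda$ is center-free, so $H$ is finite. By local finiteness of the trees, every $\Lambda_{x,y}$ is commensurable with $H$, hence finite.

By edge-transitivity, to prove the remaining claims for $\Lambda$ we may take $x=c_+$. Put $\Gamma=\Lambda_{c_+}$ and $e_n=\{v_n^-,v_{n+1}^-\}$. The group $\Gamma$ contains $U_i$ for $i\ge1$ and $V_i$ for $i\le0$. By (F2), it can therefore move every edge meeting $\Sigma_-$ into $\Sigma_-$. So $\bigcup_n\Gamma e_n$ is closed under adjacency of edges, and equals $Y$.

For $n\ge1$, the stabilizer $\Gamma_{e_n}$ contains the chain
$$1<U_1<\langle U_1,U_2\rangle<\dots<\langle U_1,\dots,U_n\rangle .$$
The inclusions are strict, since $U_i$ moves $v_{i-1}^-$ while $U_1,\dots,U_{i-1}$ fix it. For $n<0$, use $V_0,V_{-1},\dots,V_{n+1}$ in the same way. Thus $|\Gamma_{e_n}|\ge2^{|n|}$, and the sum in (V) for $\Lambda$ is at most $\sum_n2^{-|n|}=3$.

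By the orbit–stabilizer formula, passing from $\Lambda$ to $G$ multiplies that sum by the finite index $[\Lambda_x:G_x]$. ∎

**Lemma 3.** *Let $G\le\Lambda$ have finite index, let $N$ be normal in $G$, and let $T$ be $T_+$ or $T_-$. Then $N$ acts on $T$ either trivially or edge-transitively.*

*Proof.* We first show:

> $(*)$ For every geodesic $w_0,\dots,w_n$ in $T$ with $n\ge1$, its pointwise stabilizer in $G$ is transitive on the neighbors of $w_n$ other than $w_{n-1}$.

It suffices to prove this for the normal core $G_0$ of $G$ in $\Lambda$. By (F1), we may then assume that the geodesic lies in the standard apartment. Let $w_{n+1}$ be the next vertex of that apartment. By (F2), a root group $U$ with wall at $w_n$ fixes the geodesic and is transitive on the neighbors in question.

Choose $k\ne0$ with $t^k\in G_0$, and choose its sign so that $t^kUt^{-k}$ fixes $w_0,\dots,w_{n+1}$. For $u\in U$, the commutator $u\,(t^ku^{-1}t^{-k})$ lies in $G_0$, fixes the geodesic, and sends $w_{n+1}$ to $uw_{n+1}$. This proves $(*)$.

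Since all degrees are at least 3, the case $n=1$ shows that each $G_w$ is 2-transitive on the edges at $w$. In particular, $G$ is edge-transitive.

Now suppose that $N$ acts non-trivially, and fix a type. An automorphism of $T$ fixing all vertices of that type is trivial. So there are $g\in N$ and a vertex $v$ of that type with $w:=gv\ne v$. Choose an edge $e$ at $v$ such that $ge$ is not on the geodesic $[v,w]$. By $(*)$, some $h\in G$ fixes the geodesic $e\cup[v,w]$ pointwise and moves $ge$. Then $hgh^{-1}g^{-1}\in N$ fixes $w$ and sends $ge$ to $hge\ne ge$.

A non-trivial normal subgroup of a 2-transitive permutation group is transitive. Hence $N_w$ is transitive on the edges at $w$. Conjugating by $G$ gives the same at every vertex of the chosen type. This holds for both types, so $N$ is edge-transitive. ∎

The last lemma is also standard; we include its short proof.

**Lemma 4.** *The group $\Lambda$ acts faithfully on each of $T_+$ and $T_-$.*

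*Proof.* By symmetry it is enough to treat the kernel $K$ of the action on $T_+$. The groups $\Lambda_{c_+,y}$ have unbounded finite orders, so $\Lambda_{c_+}$ is not transitive on $Y$. Neither is its subgroup $K$. By Lemma 3, $K$ acts trivially on $T_-$, so $K\le H$. For every root group $U$, (F4) and (F2) now give $[K,U]\le K\cap U=1$. Thus $K$ is central, and hence trivial. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* By Lemmas 3 and 4, a non-trivial normal subgroup of $G$ is transitive on $X$ and on $Y$. By Lemma 2 and Proposition 1, it has finite index. ∎

*Proof of Theorem A.* Let $G$ be a normal subgroup of finite index in $\Lambda$. There are arbitrarily large $k$ with $t^k\in G$. By (ii), (F2) and (F3), we can choose one for which $t^kU_\phi t^{-k}$ commutes with $U_\psi$. The groups $U_\phi$ and $t^kU_\phi t^{-k}$ have the same image in $\Lambda/G$. Therefore $[U_\phi,U_\psi]\le G$.

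So the intersection $\Lambda^0$ of all finite-index subgroups of $\Lambda$ contains $[U_\phi,U_\psi]$, and is non-trivial by (i). It is normal, so it has finite index by Theorem B.

Let $N$ be a non-trivial normal subgroup of $\Lambda^0$. By Theorem B applied to $\Lambda^0$, the group $N$ has finite index in $\Lambda$. Hence $N$ contains $\Lambda^0$. This proves that $\Lambda^0$ is simple. ∎

## 5. The Kac–Moody examples

For completeness we derive the application given in [CR12, Theorem 2], by essentially the computation made there.

**Corollary.** *Let $\Lambda$ be the split Kac–Moody group over $\mathbf F_q$ with Cartan matrix $\begin{pmatrix}2&-m\\-1&2\end{pmatrix}$, taken center-free and generated by its root groups. Suppose that $m>4$ and that $m$ is coprime to $q$. Then $[\Lambda,\Lambda]$ is simple, has index at most $q$ in $\Lambda$, and is a non-uniform lattice on $T_+\times T_-$.*

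*Proof.* Label the roots so that $\alpha_i$ is short for $i$ even, and write $U_i=\{x_i(a):a\in\mathbf F_q\}$. The commutation relations are known [Mo], [BP], [CKMS]. They are
$$[x_{2i}(a),x_{2i+2}(b)]=x_{2i+1}(\pm m\,ab),$$
together with the analogous relations for the $V_i$. All other prenilpotent pairs commute. Thus (i) and (ii) hold, and $\Lambda^0$ contains $[U_0,U_2]=U_1$.

Being normal, $\Lambda^0$ also contains $V_1$, and hence $r_1$. So $V_0$ and $U_2=r_1V_0r_1^{-1}$ have the same image in $Q=\Lambda/\Lambda^0$. Therefore $Q$ is generated by the images of $U_0$ and $U_2$. These are abelian and commute with each other, so $Q$ is abelian. The conjugate subgroups $U_0$ and $U_2$ then have the same image, which gives $|Q|\le q$.

Finally, $[\Lambda,\Lambda]$ is a non-trivial normal subgroup of the simple group $\Lambda^0$, so it equals $\Lambda^0$. It is a non-uniform lattice by Lemma 2. ∎

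The coprimality assumption does not appear in the arXiv statement of [CR12, Theorem 2], but it is needed to apply the criterion. If $\alpha$ and $\beta$ are the short and long simple roots, the $\alpha$-string through $\beta$ is $\beta,\beta+\alpha,\dots,\beta+m\alpha$. This gives the structure constant $\pm m$ above. When the characteristic divides $m$, all the commutators vanish and (i) fails. Theorem A is not affected by this point.
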